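\documentclass[twoside]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Fb}{\overline{\mathbb{F}}}
\newcommand{\NP}{{\rm NP}}
\newcommand{\Tr}{{\rm Tr}}
\newcommand{\ord}{{\rm ord}}
\newcommand{\sss}{{\rm ss}}
\newcommand{\bu}{{\bf u}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\cU}{{\mathcal{U}}}

\begin{document}

\title{Curves with slopes $1/3$ and $2/3$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $p=2$ or $3$. We prove that for every $n\geq1$ there is a smooth curve of
genus $3n$ over $\Fb_p$ whose Newton polygon has only the slopes $1/3$ and
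$2/3$. For $p=2$ we give equations over $\F_2$, and we also realize every
multiple of the polygon of genus $4$ with slopes $1/3$, $1/2$, $2/3$. These are
analogues of the theorem of van der Geer and van der Vlugt that supersingular
curves of every genus exist in characteristic $2$, and they establish cases of a
conjecture of Oort in $p$-rank zero.

The curves are built from Artin-Schreier curves $y^p-y=f(x)$ in which every
exponent of $f$ has base $p$ digit sum at most $3$. All slopes of such a curve are
at least $1/3$. In every characteristic we find infinitely many degrees for which
half of the slopes attain this bound.
\end{abstract}

\maketitle

\section{Introduction}\label{section1}

All curves below are smooth, projective and geometrically connected. Fix a prime
$p$ and a power $q=p^\nu$, and normalize the $p$-adic valuation by $\ord_q q=1$.
If $X/\F_q$ is a curve of genus $g$, the numerator of its zeta function has the
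form $\prod_{i=1}^{2g}(1-\alpha_iT)$. The numbers $\ord_q\alpha_i$ are the
{\em slopes} of $X$. They do not change when $\F_q$ is enlarged, and $\lambda$ and
$1-\lambda$ occur among them equally often. We identify the {\em Newton polygon}
$\NP(X)$ with the multiset of slopes. We write $\eta\oplus\eta'$ for the union of
two such multisets and $\eta^n$ for the union of $n$ copies of $\eta$. Put
$$
\sss=\left\{\tfrac12,\tfrac12\right\},\qquad
\xi=\left\{\tfrac13,\tfrac13,\tfrac13,\tfrac23,\tfrac23,\tfrac23\right\}.
$$
We say that $X$ is {\em of type $1/3$} if each of its slopes is $1/3$ or $2/3$.
The vertices of a Newton polygon are lattice points, so in this case $g=3n$ and
$\NP(X)=\xi^n$ for some integer $n$.

Let $s_p(k)$ be the sum of the base $p$ digits of an integer $k\geq0$. Our
polynomials have no constant term, and $[f]_k$ is the coefficient of $x^k$ in $f$.
We call $f\in\Fb_p[x]$ {\em reduced} if all its exponents are prime to $p$, and
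{\em cubic} if all its exponents $k$ satisfy $s_p(k)\leq3$. Thus a cubic
polynomial may have arbitrarily large degree. We denote by $X_f$ the
Artin-Schreier curve with affine equation $y^p-y=f(x)$.

\begin{theorem}\label{T:AS}
\mbox{}
\begin{enumerate}
\item[a)] Let $p=2$ and $a\geq2$. Let $f$ be reduced and cubic of degree
$2^a+2^{a-1}+1$. Then $X_f$ is of type $1/3$ if and only if $[f]_{2^a+3}\neq0$.
\item[b)] Let $p=2$ and $a\geq2$. Let $f$ be reduced and cubic of degree
$2^{a+1}+1$. If $[f]_{2^a+2^{a-1}+1}$ and $[f]_{2^a+3}$ are nonzero, then
$\NP(X_f)=(\xi\oplus\sss)^{2^{a-2}}$.
\item[c)] Let $p=3$ and $a\geq b\geq1$, and put
$$
f_{a,b}(x)=(x-x^{3^b})^2x^{3^a}+(x-x^{3^b})\sum_{j=b}^{a-1}x^{2\cdot3^j}.
$$
Then $X_{f_{a,b}}$ has genus $3^a+3^b$ and is of type $1/3$.
\item[d)] Let $p\geq5$. Then the curve $y^p-y=x^{p+2}+x^3$ is of type $1/3$.
\end{enumerate}
\end{theorem}

From these curves we obtain our main result.

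\begin{theorem}\label{T:main}
Let $n\geq1$ be an integer.
\begin{enumerate}
\item[a)] There is a curve of genus $3n$ over $\F_2$ with Newton polygon $\xi^n$,
and a curve of genus $4n$ over $\F_2$ with Newton polygon $(\xi\oplus\sss)^n$.
\item[b)] There is a curve of genus $3n$ over $\Fb_3$ with Newton polygon $\xi^n$.
\item[c)] If $p\geq5$ and every base $p$ digit of $n$ is $0$ or $1$, then there is
a curve of type $1/3$ and genus $n(p^2-1)/2$ over $\Fb_p$.
\end{enumerate}
\end{theorem}

Dimension counting does not predict these curves. By Oort's formula
\cite{Oort:01}, the locus with Newton polygon $\xi^n$ has codimension $3n(n+1)/2$
in the moduli space of principally polarized abelian varieties of dimension $3n$.
For $n\geq5$ this exceeds $9n-3$, the dimension of the locus of Jacobians.

The model for Theorem~\ref{T:main} is the theorem of van der Geer and van der
Vlugt \cite{GV:95} that $\sss^n$ occurs over $\F_2$ for every $n$. To our
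knowledge, $\sss$ and its powers in characteristic $2$ were the only polygons
without slope $0$ all of whose multiples were known to occur, and no such polygon
was known in odd characteristic. For odd $p$ the method of \cite{GV:95} gives
supersingular curves under a digit restriction like that in part c); see also
\cite{Pries:survey}. Li, Mantovan, Pries and Tang \cite{LMPT}, Kramer-Miller
\cite{KM} and Pries \cite{Pries:Oort} realize infinite sequences of polygons in
which the multiplicity of the slope $0$ grows with the genus. Special genera can
be reached with Gauss and Jacobi sums, as in \cite{Schmidt}. For instance,
Stickelberger's theorem shows that $y^q-y=x^{p^2+p+1}$ is of type $1/3$.

Our starting point is the estimate of Wan that appears in the paper of Scholten
and Zhu \cite[Proposition 7.2]{SZ:slope} (compare \cite{MM}): if all exponents of
$f$ have digit sum at most $w$, then all slopes of $X_f$ are at least $1/w$. For
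$w=2$ this determines the polygon, and one recovers the supersingular curves of
\cite{GV:92}. For $w=3$ it does not, and one has to count the slopes equal to
$1/3$. First slopes and first vertices of Artin-Schreier curves have been studied
by Scholten and Zhu \cite{SZ:hyp,SZ:slope}, Blache \cite{Bl:vertex,Bl:cong} and
Moore and Zhu \cite{MZ}. For the degrees $7$ and $13$ in Theorem~\ref{T:AS} a),
compare \cite{SZ:hyp} and \cite{Bl:vertex}. The main observation of this paper is
that for cubic polynomials of unbounded degree the first segment can fill half of
the polygon. Symmetry then supplies the other half. Moreover, the condition is
open, so it is well suited to fibre products.

In Section~\ref{section2} we express the multiplicity of the slope $1/3$ as the
stable rank of an operator on a truncated polynomial ring. Sections~\ref{section3}
and~\ref{section4} compute this rank, and Section~\ref{section5} deduces
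Theorem~\ref{T:AS}. Section~\ref{section6} adapts the fibre products of
\cite{GV:95}. In Section~\ref{section7} we recall Oort's conjecture and prove
Theorem~\ref{T:main}.

\section{The multiplicity of the slope $1/3$}\label{section2}

This section uses Dwork's theory \cite{Dwork}; see \cite[Chapter V]{Koblitz} and
\cite{Wan} for expositions. Proposition~\ref{P:rank} is a form of Blache's
congruence along the first slope \cite{Bl:cong}. We prove it because we need a
particular description of the operator.

Let $\zeta$ be a primitive $p$-th root of unity. For $f\in x\F_q[x]$ put
$$
S_n(f)=\sum_{x\in\F_{q^n}}\zeta^{\Tr_{\F_{q^n}/\F_p}f(x)},\qquad
L(f,T)=\exp\Bigl(\sum_{n\geq1}S_n(f)\frac{T^n}{n}\Bigr).
$$
Replacing a term $cx^{pk}$ by $c^{1/p}x^k$ changes neither these sums, nor the
curve $X_f$, nor the digit sum of the exponent. Repeating this leads to a reduced
polynomial, the {\em reduction} of $f$. Suppose that the reduction is nonzero, of
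degree $d$. We call $d$ the {\em reduced degree} of $f$. By Weil's theorem $L(f,T)$
is a polynomial of degree $d-1$, and the numerator of the zeta function of $X_f$ is
$\prod_{c\in\F_p^*}L(cf,T)$.

The {\em slopes of $f$} are the valuations $\ord_q$ of the reciprocal roots of
$L(f,T)$. The polynomials $L(cf,T)$ are conjugate over $\Q_p$, so they have the same
slopes. Hence $\NP(X_f)$ consists of $p-1$ copies of the slopes of $f$, and the
slopes of $f$ are symmetric under $\lambda\mapsto1-\lambda$. We say that $f$ is of
type $1/3$ if $X_f$ is.

Consider the ring
$$
R=\Fb_p[x_0,x_1,x_2,\ldots]/(x_0^p,x_1^p,x_2^p,\ldots)
$$
with maximal ideal $\fm=(x_0,x_1,\ldots)$. For an integer $e\geq0$ with base $p$
digits $e_0,e_1,\ldots$ put $x^{[e]}=\prod_i x_i^{e_i}$. These monomials form a
basis of $R$. Let $R_j$ be the subalgebra generated by $x_0,\ldots,x_{j-1}$, and
$R'_j$ the subalgebra generated by $x_1,\ldots,x_{j-1}$. Let $\rho$ be the ring
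homomorphism, defined on elements not involving $x_0$, that sends $x_i$ to
$x_{i-1}$ and $c\in\Fb_p$ to $c^{1/p}$. It maps $R'_j$ isomorphically onto
$R_{j-1}$.

Every $y\in\fm$ satisfies $y^p=0$. In particular we may make invertible linear
changes of the variables. We may also view $R$ as the subalgebra generated by the
$x_i$ in the divided power algebra on the $x_i$. For $y,z\in\fm$ the divided power
$\gamma_n(yz)=y^n\gamma_n(z)$ vanishes when $n\geq p$. So $\exp=\sum_n\gamma_n$ is a
homomorphism from the additive group $\fm^2$ to $R^*$, and
\begin{equation}\label{E:exp}
\exp(yz)=\sum_{n=0}^{p-1}\frac{(yz)^n}{n!}\qquad(y,z\in\fm).
\end{equation}

To a cubic polynomial $f=\sum c_kx^k$, reduced or not, we attach the cubic form
$$
F=\sum_{s_p(k)=3}c_kx^{[k]}\in R
$$
and the semilinear operator
$$
\tau\colon R\longrightarrow R,\qquad
\tau(\phi)=\rho\bigl(\text{coefficient of $x_0^{p-1}$ in }\phi\exp F\bigr).
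$$
Choose $a$ with $F\in R_{a+1}$. Then
\begin{equation}\label{E:contract}
\tau(R_{j+1})\subset R_j\qquad\text{for all }j\geq a.
\end{equation}
In particular $\tau$ preserves $R_a$. The dimension of $\tau^m(R_a)$ is constant for
$m\geq p^a$, and by (\ref{E:contract}) it does not depend on $a$. We call it the
{\em stable rank} $r(f)$. It depends only on $F$.

\begin{proposition}\label{P:rank}
Let $f$ be cubic with nonzero reduction. Then all slopes of $f$ are at least $1/3$,
and exactly $r(f)$ of them are equal to $1/3$.
\end{proposition}

\begin{proof}
Let $f$ be defined over $\F_q$. Let $E(x)=\sum\lambda_ux^u\in\Z_p[[x]]$ be the
Artin-Hasse series, so that $\lambda_u=1/u!$ for $u<p$. Let $\pi$ be the root of
$\sum_{i\geq0}x^{p^i}/p^i$ with $\ord_p\pi=1/(p-1)$ and $E(\pi)=\zeta$, and let
$\varpi^3=\pi$. Let $\sigma$ be the Frobenius automorphism of $W(\F_q)[\varpi]$ that
fixes $\varpi$, and $\hat c_k$ the Teichm\"uller lift of $c_k$. Write
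$\prod_kE(\pi\hat c_kx^k)=\sum_iH_ix^i$, with $H_i=0$ for $i<0$. For a matrix $A$
put $A_m=A^{\sigma^{m-1}}\cdots A^\sigma A$.

Dwork's trace formula states that
$$
S_n(f)-1=(q^n-1)\,\Tr\bigl((\widetilde M_\nu)^n\bigr),\qquad
\widetilde M=(H_{pi-j})_{i,j\geq0}.
$$
Row $0$ of $\widetilde M$ is $(1,0,0,\ldots)$. Delete row and column $0$, and index
the remaining matrix $M$ by $e'=i-1$ and $e=j-1$. Then
$S_n(f)=q^n+(q^n-1)\Tr((M_\nu)^n)$. Therefore
$$
L(f,T)=\frac{C(T)}{(1-qT)\,C(qT)},\qquad
C(T)=\det(1-TM_\nu)=\sum_{m\geq0}C_m(-T)^m.
$$
Here $C(T)$ is entire with integral coefficients, and $C_m$ is the convergent sum of
the principal $m\times m$ minors of $M_\nu$. Consequently $L(f,T)$ and $C(T)$ have
the same slopes below $1$.

For a tuple $\bu=(u_k)$ of nonnegative integers indexed by the exponents of $f$, put
$|\bu|=\sum u_k$. Then
\begin{equation}\label{E:entry}
M_{e',e}=\sum_{\bu}\pi^{|\bu|}\prod_k\lambda_{u_k}\hat c_k^{u_k},
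\end{equation}
where the sum is over the solutions of
\begin{equation}\label{E:step}
e+\sum_kku_k=pe'+p-1.
\end{equation}
Each row of $M$ has finitely many nonzero entries. Taking digit sums in
(\ref{E:step}) gives
\begin{equation}\label{E:digits}
s_p(e')+p-1\leq s_p(e)+3|\bu|.
\end{equation}
So the matrix $N$ with entries
$N_{e',e}=\varpi^{s_p(e)-s_p(e')-(p-1)}M_{e',e}$ is integral. Principal minors are
unchanged by diagonal conjugation, so
$$
C(T)=D(\varpi^{\nu(p-1)}T),\qquad D(T)=\det(1-TN_\nu).
$$
As $\ord_q\varpi^{\nu(p-1)}=1/3$, all slopes are at least $1/3$, and the
multiplicity of $1/3$ is the degree of $D(T)$ modulo $\varpi$.

Equality holds in (\ref{E:digits}) exactly when $s_p(k)=3$ for all $k$ with $u_k>0$,
and no carry occurs when $u_k$ copies of each $k$ are added to $e$. The absence of
carries means that $x^{[e]}\prod_k(x^{[k]})^{u_k}$ is nonzero in $R$. In that case
this product equals $x^{[pe'+p-1]}$ and all $u_k$ are less than $p$. By
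(\ref{E:exp}), the residue $\overline N_{e',e}$ is therefore the coefficient of
$x^{[pe'+p-1]}$ in $x^{[e]}\exp F$. In the monomial basis this says that
$\tau=\sigma^{-1}\circ\overline N$, and hence that
$\tau^m=\sigma^{-m}\circ\overline N_m$ for all $m$.

By (\ref{E:contract}), a principal minor of $\overline N_\nu$ whose largest index is
at least $p^a$ has its last row equal to zero. So
$D(T)\equiv\det(1-T\overline N_\nu\mid R_a)$. The degree of this polynomial is the
rank of a high power of $\overline N_\nu$ on $R_a$. Since $\sigma^\nu$ fixes
$\overline N$, this rank is $r(f)$.
\end{proof}

\begin{corollary}\label{C:type}
\mbox{}
\begin{enumerate}
\item[i)] A cubic polynomial $f$ of reduced degree $d$ is of type $1/3$ if and only
if $r(f)\geq(d-1)/2$.
\item[ii)] Let $V$ be an $\Fb_p$-vector space of reduced cubic polynomials of degree
at most $d$. The elements of $V$ of degree $d$ and type $1/3$ form a Zariski open
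subset.
\end{enumerate}
\end{corollary}

\begin{proof}
There are $d-1$ slopes, and $1/3$ and $2/3$ both have multiplicity $r(f)$. This gives
i). For ii), choose $a$ with $d<p^{a+1}$ and put $m=p^a$. Then $r(f)$ is the rank of
$\overline N_m$ on $R_a$, and the entries of this matrix are polynomials in the
coefficients of $f$.
\end{proof}

\section{Slope estimates in characteristic two}\label{section3}

In this section $p=2$ and $a\geq2$. The first lemma computes the stable rank. The
second will be used to exclude slopes strictly between $1/3$ and $1/2$.

\begin{lemma}\label{L:two}
Let $f$ be reduced and cubic of degree at most $2^{a+1}+1$, with
$[f]_{2^a+2^{a-1}+1}\neq0$. Then $r(f)\leq3\cdot2^{a-2}$, and equality holds if and
only if $[f]_{2^a+3}\neq0$.
\end{lemma}

\begin{proof}
The exponents of digit sum $3$ are odd and less than $2^{a+1}$. Hence
$$
F=x_0(x_a\ell+Q),
$$
where $\ell$ is a linear form and $Q$ is a quadratic form in $x_1,\ldots,x_{a-1}$. The
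coefficient of $x_{a-1}$ in $\ell$ is $\gamma=[f]_{2^a+2^{a-1}+1}\neq0$, and that of
$x_1$ is $\gamma'=[f]_{2^a+3}$. By (\ref{E:exp}) we have $\exp F=1+F$. So for
$\phi=\phi_0+x_0\phi_1$ with $\phi_0,\phi_1\in R'_a$,
$$
\tau(\phi)=\rho(\phi_1+Q\phi_0)+x_{a-1}\,\rho(\ell\phi_0).
$$
Thus $\tau$ maps $R_a$ into the subspace
$$
I=R_{a-1}\oplus x_{a-1}\,\rho(\ell)R_{a-1}.
$$
Since $\rho(\ell)$ is a nonzero linear form, $\dim I=2^{a-1}+2^{a-2}$. So
$r(f)\leq3\cdot2^{a-2}$, with equality if and only if $\tau$ is injective on $I$.

We have $\tau(\phi)=0$ exactly when $\ell\phi_0=0$ and $\phi_1=Q\phi_0$. Because
$\gamma\neq0$, we may use $x_1,\ldots,x_{a-2},\ell$ as variables in $R'_a$. The kernel
of $\tau$ on $R_a$ therefore consists of the elements
$$
\phi=(1+x_0Q)\,\ell\,\psi,\qquad\psi\in R'_{a-1},
$$
and $\phi=0$ only for $\psi=0$. Write $(1+x_0Q)\ell=A+x_{a-1}B$ with
$A,B\in R_{a-1}$. The constant term of $B$ is $\gamma$, so $B$ is a unit. Hence
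$\phi\in I$ if and only if $\psi\in\rho(\ell)R_{a-1}$.

If $\gamma'\neq0$, then $\rho(\ell),x_1,\ldots,x_{a-2}$ may be used as variables in
$R_{a-1}$. An element of $R'_{a-1}$ that is divisible by $\rho(\ell)$ is then zero, so
$\tau$ is injective on $I$. If $\gamma'=0$, then $\psi=\rho(\ell)$ lies in $R'_{a-1}$
and gives a nonzero element of the kernel in $I$.
\end{proof}

\begin{lemma}\label{L:line}
Let $f\in\F_q[x]$ be reduced and cubic of degree $d=2^{a+1}+1$. The coefficients of
the series $C(T)$ in the proof of Proposition~\ref{P:rank} satisfy
$$
\ord_qC_m\geq\frac m2-2^{a-3}\qquad\text{for all }m\geq0.
$$
\end{lemma}

\begin{proof}
Expand a principal $m\times m$ minor of $M_\nu$ by the Cauchy-Binet formula, and then
use (\ref{E:entry}). Each resulting term comes from a list of $\nu m$ triples
$(e,\bu,e')$ satisfying (\ref{E:step}). In this list the $e$ and the $e'$ form the
same multiset, and no integer occurs more than $\nu$ times as an $e$. The term is
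divisible by $\pi^U$, where $U=\sum|\bu|$. Here and below, an unindexed sum runs over
the list. As $\ord_2\pi=1$, it suffices to show that $U\geq\nu(m/2-2^{a-3})$.

For one triple write
$$
e=2^{a+1}v+\beta,\qquad
\beta+\sum_{k<d}ku_k+u_d=2^{a+1}\kappa+\beta',\qquad0\leq\beta,\beta'<2^{a+1},
$$
and put $t=u_d+\kappa$. Then (\ref{E:step}) reads
\begin{equation}\label{E:split}
2e'+1=2^{a+1}(v+t)+\beta'.
\end{equation}
If $0\leq y,z<2^{a+1}\leq y+z$, then adding $y$ and $z$ involves a carry, so
$s_2(y+z-2^{a+1})\leq s_2(y)+s_2(z)-2$. Now $\beta'$ is obtained from $\beta$ by
adding, one at a time and modulo $2^{a+1}$, the $u_k$ copies of each $k<d$ and $u_d$
copies of $1$. Exactly $\kappa$ of these additions overflow. Hence
$$
s_2(\beta')\leq s_2(\beta)+3(|\bu|-u_d)+u_d-2\kappa=s_2(\beta)+3|\bu|-2t.
$$
With (\ref{E:split}) and $s_2(v+t)\leq s_2(v)+t$ this gives
$s_2(e')+1\leq s_2(e)+3|\bu|-t$. Summing over the list, we get
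\begin{equation}\label{E:first}
\nu m\leq3U-\sum t.
\end{equation}

Next put $\Phi(e)=\lfloor e/2^a\rfloor$. By (\ref{E:split}) we have
$\Phi(e')=\lfloor\Phi(e)/2\rfloor+t$, so
$\sum t=\sum\lceil\Phi(e)/2\rceil$. Thus at most $\sum t$ triples have $e\geq2^a$. If
$e$ is even then $\bu\neq0$ by (\ref{E:step}), so at most $U$ triples have $e$ even.
At most $\nu2^{a-1}$ triples have $e$ odd and less than $2^a$. Therefore
\begin{equation}\label{E:second}
\nu m\leq\sum t+U+\nu2^{a-1}.
\end{equation}
The sum of (\ref{E:first}) and (\ref{E:second}) is $2\nu m\leq4U+\nu2^{a-1}$, as
required.
\end{proof}

\section{Stable ranks in odd characteristic}\label{section4}

If $\tau$ maps a subspace $I\subset R_a$ injectively into itself, then
$r(f)\geq\dim I$. In this section we find such subspaces, each spanned by an initial
segment of the monomials $x^{[e]}$.

Let $p=3$ and fix $b\geq1$. For $j\geq b$ put
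$$
z=x_0-x_b,\qquad Q_j=\sum_{i=b}^{j-1}x_i^2,\qquad P_j=z-Q_jz^2,
$$
and define subspaces $I_j\subset R_j$ by
$$
I_b=R_b,\qquad I_{j+1}=R_j\oplus x_jI_j.
$$
By induction $\dim I_j=(3^j+3^b)/2$. For $j>b$, the elements $1,z,z^2$ form a basis of
$R_j$ over $R'_j$.

\begin{lemma}\label{L:transversal}
Let $j>b$ and $\psi\in R'_j$. If $P_j\psi\in I_j$, then $\psi=0$.
\end{lemma}

\begin{proof}
We use induction on $j$. Put $y=x_{j-1}$ and write $\psi=\psi_0+\psi_1y+\psi_2y^2$ with
$\psi_i\in R'_{j-1}$.

Let $j=b+1$. Since $y^3=0$ we have $P_j=x_0-y-x_0^2y^2$. The coefficient of $y^2$ in
$P_j\psi$ is $-\psi_1+x_0\psi_2-x_0^2\psi_0$. It vanishes because
$I_j=R_b\oplus yR_b$. The $\psi_i$ do not involve $x_0$, so they are all zero.

Let $j>b+1$. Then $P_j=P_{j-1}-y^2z^2$, and $P_{j-1}$ and $z$ lie in $R_{j-1}$. So
$$
P_j\psi=P_{j-1}\psi_0+y\,P_{j-1}\psi_1+y^2(P_{j-1}\psi_2-z^2\psi_0).
$$
If this lies in $I_j$, then $P_{j-1}\psi_1\in I_{j-1}$ and $P_{j-1}\psi_2=z^2\psi_0$.
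The first relation gives $\psi_1=0$ by induction. In the second, the coefficient of
$z$ gives $\psi_2=0$, and then the coefficient of $z^2$ gives $\psi_0=0$.
\end{proof}

\begin{lemma}\label{L:three}
For $p=3$ and $a\geq b\geq1$ we have $r(f_{a,b})\geq(3^a+3^b)/2$.
\end{lemma}

\begin{proof}
The polynomial $f_{a,b}$ is obtained from $z^2x_a+zQ_a$ by substituting $x^{3^i}$ for
$x_i$. The cube $x_b^3$ produces an exponent of digit sum $1$ and is zero in $R$. So
$f_{a,b}$ is cubic, with $F=z^2x_a+zQ_a$. We show that $\tau$ maps $I_a$ injectively
into itself.

If $a=b$, then $F=x_0^2x_a+x_0x_a^2$ and $F^2=0$, so $\exp F=1+F$ by (\ref{E:exp}).
For $\phi_i\in R'_a$ we get
$$
\tau(\phi_0+\phi_1x_0+\phi_2x_0^2)=\rho(\phi_2+x_a\phi_0+x_a^2\phi_1).
$$
Thus $\tau$ is injective on $R_a=I_a$.

Let $a>b$. By (\ref{E:exp}), $\exp F=1+zQ_a+z^2(x_a+Q_a^2/2)$. Write $\phi\in R_a$ as
$\phi_0+\phi_1z+\phi_2z^2$ with $\phi_i\in R'_a$. Taking the coefficient of $x_0^2$ is
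the same as taking the coefficient of $z^2$ in the variables $z,x_1,x_2,\ldots$. Hence
\begin{equation}\label{E:tau3}
\tau(\phi)=\rho\bigl(\phi_2+Q_a\phi_1+\tfrac12Q_a^2\phi_0\bigr)+x_{a-1}\,\theta(\phi),
\end{equation}
where $\theta(\phi)=\rho(\phi_0)$. The map $\theta$ is the ring homomorphism that
substitutes $x_b$ for $x_0$ and then applies $\rho$. For $j>b$ it sends $R_j$ into
$R_{j-1}$ and $x_j$ to $x_{j-1}$. In particular $\theta(I_{b+1})\subset I_b$, and by
induction $\theta(I_j)\subset I_{j-1}$ for all $j>b$. The first term of (\ref{E:tau3})
lies in $R_{a-1}$, so $\tau(I_a)\subset I_a$.

Suppose that $\phi\in I_a$ and $\tau(\phi)=0$. By (\ref{E:tau3}) we have $\phi_0=0$ and
$\phi_2=-Q_a\phi_1$. Thus $\phi=P_a\phi_1$, and $\phi=0$ by Lemma~\ref{L:transversal}.
\end{proof}

\begin{lemma}\label{L:large}
For $p\geq5$ we have $r(x^{p+2}+x^3)=(p+1)/2$.
\end{lemma}

\begin{proof}
Here $F=x_0^2x_1+x_0^3$. Put $h=(p-1)/2$, and let $\varepsilon(k)$ be the coefficient
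of $x_0^k$ in $\exp(x_0^3)$. Then
$$
\tau(x_0^i)=\sum_{j=0}^h\varepsilon(2j-i)\frac{x_0^{h-j}}{(h-j)!}.
$$
So $\tau$ maps $R_1$ into the span of $1,x_0,\ldots,x_0^h$, and it suffices to show that
the matrix $(\varepsilon(2j-i))_{0\leq i,j\leq h}$ is invertible.

An entry vanishes unless $i+j\equiv0\bmod3$. The matrix thus splits into three blocks,
given by $i=i_0+3s$ and $j=j_0+3t$ with $(i_0,j_0)=(0,0)$, $(1,2)$ or $(2,1)$. Since
$h\not\equiv1\bmod3$, the blocks are square. Put $m_t=2t+(2j_0-i_0)/3$. Within a block
these are distinct integers between $0$ and $(p-1)/3$, and the entry in position
$(s,t)$ is
$$
\varepsilon(3(m_t-s))=\frac{m_t(m_t-1)\cdots(m_t-s+1)}{m_t!}.
$$
The numerator is a monic polynomial of degree $s$ in $m_t$. Up to a nonzero factor, the
determinant of the block is therefore the Vandermonde determinant of the $m_t$, which is
nonzero in $\F_p$.
\end{proof}

\section{Proof of Theorem~\ref{T:AS}}\label{section5}

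\begin{proof}[Proof of Theorem~\ref{T:AS}]
a) Here $(d-1)/2=3\cdot2^{a-2}$. Apply Lemma~\ref{L:two} and Corollary~\ref{C:type}.

b) By Lemma~\ref{L:two} and Proposition~\ref{P:rank}, the first segment of the Newton
polygon of $C(T)$ has slope $1/3$ and ends at $(3\cdot2^{a-2},2^{a-2})$. This point lies
on the line of slope $1/2$ in Lemma~\ref{L:line}, and the polygon does not go below that
line. So all later slopes are at least $1/2$. Thus $f$ has $3\cdot2^{a-2}$ slopes equal
to $1/3$ and no other slope below $1/2$. By symmetry it has $3\cdot2^{a-2}$ slopes equal
to $2/3$, and the remaining $2^{a-1}$ slopes are $1/2$.

c) The exponents of $f_{a,b}$ are
$$
3^a+3^b+1,\quad3^a+2,\quad3^a+2\cdot3^b,\quad1+2\cdot3^j,\quad3^b+2\cdot3^j
\qquad(b\leq j<a).
$$
The first is prime to $3$ and exceeds the prime-to-$3$ part of each of the others. So the
reduced degree is $3^a+3^b+1$ and the genus is $3^a+3^b$. Apply Lemma~\ref{L:three} and
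Corollary~\ref{C:type}.

d) Apply Lemma~\ref{L:large} and Corollary~\ref{C:type}.
\end{proof}

\section{Fibre products of Artin-Schreier curves}\label{section6}

The construction in this section, and its use to match the digits of the genus, are due
to van der Geer and van der Vlugt \cite{GV:95}. In their setting every quadratic
polynomial gives a supersingular curve. A cubic polynomial need not be of type $1/3$, and
we use openness instead.

Let $W$ be a finite $\F_p$-vector space of reduced polynomials, with basis
$f_1,\ldots,f_w$. Let $X_W$ be the curve over $\Fb_p$ with affine equations
\begin{equation}\label{E:product}
y_i^p-y_i=f_i(x)\qquad(1\leq i\leq w).
\end{equation}
A nonzero reduced polynomial is not of the form $h^p-h$. By Artin-Schreier theory, the
equations (\ref{E:product}) therefore define a connected \'etale cover of the affine line
with group $(\Z/p\Z)^w$, which does not depend on the basis. Every subcover of degree $p$
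is ramified at infinity, so $X_W$ has exactly one point at infinity.

\begin{lemma}\label{L:product}
The slopes of $X_W$ are the union of the slopes of the nonzero elements of $W$. In
particular its genus $g$ satisfies $2g=\sum_{0\neq f\in W}(\deg f-1)$.
\end{lemma}

\begin{proof}
Choose $q$ with $W\subset\F_q[x]$. The number of $\F_{q^n}$-points above
$x\in\F_{q^n}$ is $\sum_{f\in W}\zeta^{\Tr f(x)}$. Hence
$\#X_W(\F_{q^n})=1+q^n+\sum_{f\neq0}S_n(f)$, and the numerator of the zeta function is
$\prod_{f\neq0}L(f,T)$.
\end{proof}

\begin{proposition}\label{P:generic}
Let $V_1\subset\cdots\subset V_w$ be finite-dimensional $\Fb_p$-vector spaces of reduced
cubic polynomials, not necessarily distinct. Let $d_i$ be the largest degree that occurs
in $V_i$, and suppose that $V_i$ contains a polynomial of degree $d_i$ and type $1/3$. Then
there is a finite $\F_p$-subspace $W\subset V_w$ such that $X_W$ is of type $1/3$ and has
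genus
$$
\frac{p-1}{2}\sum_{i=1}^wp^{i-1}(d_i-1).
$$
\end{proposition}

\begin{proof}
Let $\cU_i\subset V_i$ be the set of polynomials of degree $d_i$ and type $1/3$. It is
nonempty, open by Corollary~\ref{C:type}, and stable under $\F_p^*$. Put $W_0=0$. Given a
finite subspace $W_{i-1}\subset V_i$, the finitely many dense open sets $\cU_i-h$ with
$h\in W_{i-1}$ have a common point $f_i$. As $0\notin\cU_i$, we have $f_i\notin W_{i-1}$.
Put $W_i=W_{i-1}\oplus\F_pf_i$. All $(p-1)p^{i-1}$ elements of $W_i\setminus W_{i-1}$ lie
in $\cU_i$. Now apply Lemma~\ref{L:product} to $W=W_w$.
\end{proof}

For $p\geq5$ we produce the required degrees by substituting an additive polynomial.

\begin{lemma}\label{L:pullback}
Let $f$ be reduced and cubic, of degree $d>1$ and type $1/3$. For every $\kappa\geq0$ there
is a reduced cubic polynomial of degree $p^\kappa(d-1)+1$ and type $1/3$.
\end{lemma}

\begin{proof}
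We may assume $\kappa\geq1$. Put $h(x)=f(x^{p^\kappa}-x)$. Each exponent of $h$ is a sum of
at most three powers of $p$, so $h$ is cubic. Let $\F_q$ contain $\F_{p^\kappa}$ and the
coefficients of $f$. For $v\in\F_{q^n}$, the equation $x^{p^\kappa}-x=v$ has
$\sum_{c\in\F_{p^\kappa}}\zeta^{\Tr(cv)}$ solutions in $\F_{q^n}$. Hence
$$
L(h,T)=\prod_{c\in\F_{p^\kappa}}L(f+cx,T).
$$
Each $f+cx$ has the same degree and the same cubic form as $f$, so it is of type $1/3$ by
Corollary~\ref{C:type}. The reduction of $h$ is therefore of type $1/3$, and its degree is
$\deg L(h,T)+1=p^\kappa(d-1)+1$.
\end{proof}

\section{A conjecture of Oort}\label{section7}

If two curves are joined at a point, the Newton polygon of the resulting singular curve is
the union of their Newton polygons. Oort proposed in \cite[8.5.7]{Oort:05} that smooth
curves achieve the same.

\begin{conjecture}[Oort]\label{C:Oort}
If $\eta$ and $\eta'$ are Newton polygons of smooth curves over $\Fb_p$, then so is
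$\eta\oplus\eta'$.
\end{conjecture}

The conjecture predicts that all multiples of the Newton polygon of a curve occur.
Theorem~\ref{T:main} confirms it when $\eta$ and $\eta'$ are both powers of $\xi$ and
$p\leq3$, and when they are both powers of $\xi\oplus\sss$ and $p=2$.

Part a) of Theorem~\ref{T:main} follows from an explicit statement. Put $g_2=x^7$, and
$$
g_a=x^{2^a+2^{a-1}+1}+x^{2^a+3}\quad(a\geq3),\qquad
h_a=x^{2^{a+1}+1}+g_a\quad(a\geq2).
$$

\begin{theorem}\label{T:explicit}
Let $n\geq1$. Split its binary expansion into maximal runs of ones:
$$
n=\sum_{j=1}^t2^{e_j}(2^{r_j}-1),\qquad e_1\geq0,\quad r_j\geq1,\quad e_{j+1}>e_j+r_j.
$$
Put $a_j=2+e_j-(r_1+\cdots+r_{j-1})$. The curve over $\F_2$ with affine equations
$$
y_j^{2^{r_j}}-y_j=g_{a_j}(x)\qquad(1\leq j\leq t)
$$
has Newton polygon $\xi^n$. With $h_{a_j}$ in place of $g_{a_j}$, it has Newton polygon
$(\xi\oplus\sss)^n$.
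\end{theorem}

\begin{proof}
We have $2\leq a_1<\cdots<a_t$. Put $W=\bigoplus_j\F_{2^{r_j}}\,g_{a_j}$. For
$c\in\F_{2^{r_j}}$ the function $v=\sum_{i<r_j}(cy_j)^{2^i}$ satisfies $v^2-v=cg_{a_j}$. So
over $\Fb_2$ the equations define an \'etale cover of the affine line that maps to $X_W$.
Both covers have degree $\#W$, so the curve is a model of $X_W$ over $\F_2$.

Let $f=\sum_{i\leq j}c_ig_{a_i}\in W$ with $c_j\neq0$, and put $a=a_j$. The summands with
$i<j$ have degree at most $2^a+1$. So $f$ has degree $2^a+2^{a-1}+1$ and
$[f]_{2^a+3}=c_j\neq0$. By Theorem~\ref{T:AS} a), the slopes of $f$ form $\xi^{2^{a-2}}$.
There are $2^{r_1+\cdots+r_{j-1}}(2^{r_j}-1)$ such $f$, and
$$
\sum_{j=1}^t2^{r_1+\cdots+r_{j-1}}(2^{r_j}-1)\,2^{a_j-2}=n.
$$
Lemma~\ref{L:product} gives the first assertion. For the $h_{a_i}$, the summands with $i<j$
again have degree at most $2^a+1$. So Theorem~\ref{T:AS} b) applies to every nonzero element
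of $W$, and the same count gives the second assertion.
\end{proof}

For example, $y_1^2-y_1=x^7$, $y_2^2-y_2=x^{13}+x^{11}$ is a curve of genus $15$ and type
$1/3$.

In characteristic $3$, the polynomials $f_{a,a}$ alone account only for the integers $n$ with
ternary digits $0$ and $1$. The polynomials $f_{a,b}$ with $a>b$ supply the digit $2$.

\begin{lemma}\label{L:ternary}
Every integer $n\geq1$ can be written as $n=\sum_{i=1}^w3^{i-1}n_i$, where
$n_1\leq\cdots\leq n_w$ and each $n_i$ has the form $(3^a+3^b)/2$ with $a\geq b\geq0$.
\end{lemma}

\begin{proof}
Let $b$ be the position of the lowest nonzero ternary digit of $n$. If that digit is $1$, put
$a=b$. If it is $2$, let $a$ be the first position above $b$ at which the digit is not $1$. Put
$\delta(n)=(3^a+3^b)/2$. In the first case $\delta(n)=3^b$. In the second case $\delta(n)$ has
digit $2$ in position $b$, digit $1$ in positions $b+1,\ldots,a-1$, and no other nonzero digit.
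In both cases subtracting $\delta(n)$ erases the lowest nonzero digits of $n$, so
$n'=(n-\delta(n))/3$ is a nonnegative integer.

We claim that $\delta(n')\geq\delta(n)$ if $n'>0$. In the first case $3^b$ divides $n'$, so
$\delta(n')\geq3^b$. In the second case $3^{a-1}$ divides $n'$, and the digit of $n'$ in position
$a-1$ is $0$ or $2$. So $\delta(n')\geq2\cdot3^{a-1}\geq(3^a+3^b)/2$. This proves the claim. The
lemma follows by induction, with $n_1=\delta(n)$, $n_2=\delta(n')$, and so on.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:main}]
Part a) is Theorem~\ref{T:explicit}.

b) By Lemma~\ref{L:ternary} we can write
$$
6n=\sum_{i=1}^w3^{i-1}(d_i-1),\qquad d_i=3^{a_i}+3^{b_i}+1,\quad a_i\geq b_i\geq1,
$$
with $d_1\leq\cdots\leq d_w$. Let $V_i$ be the space of reduced cubic polynomials over $\Fb_3$ of
degree at most $d_i$ all of whose exponents are odd. It contains the reduction of $f_{a_i,b_i}$,
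which has degree $d_i$ and type $1/3$ by Theorem~\ref{T:AS} c). Proposition~\ref{P:generic} gives
a space $W$ of odd polynomials such that $X_W$ is of type $1/3$ and has genus $6n$.

Since the polynomials are odd, the equations (\ref{E:product}) are preserved by the involution
$$
\iota(x,y_1,\ldots,y_w)=(-x,-y_1,\ldots,-y_w).
$$
Its fixed points are the origin and the unique point at infinity. By the Riemann-Hurwitz formula,
the quotient $Y=X_W/\langle\iota\rangle$ has genus $3n$. The Jacobian of $Y$ is an isogeny factor
of the Jacobian of $X_W$, so $Y$ is of type $1/3$. Hence $\NP(Y)=\xi^n$.

c) Write $n=\sum_{i=1}^wp^{e_i}$ with $0\leq e_1<\cdots<e_w$, and put $d_i=(p+1)p^{e_i-i+1}+1$.
Then $d_1\leq\cdots\leq d_w$. Let $V_i$ be the space of all reduced cubic polynomials of degree at
most $d_i$. By Theorem~\ref{T:AS} d) and Lemma~\ref{L:pullback}, it contains a polynomial of degree
$d_i$ and type $1/3$. Proposition~\ref{P:generic} gives a curve of type $1/3$ and genus
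$n(p^2-1)/2$.
\end{proof}

\begin{remark}
We do not know whether $\xi^n$ occurs for every $n$ when $p\geq5$. Our argument also leaves open the
existence of supersingular curves of every genus in characteristic $3$. The degree $d$ of a reduced
cubic polynomial can have $d-1$ equal to a sum of two powers of $p$, and this is what
Lemma~\ref{L:ternary} uses. For exponents of digit sum $2$, the number $d-1$ is a single power of $p$.
\end{remark}

\end{document}
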